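\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\Sch}[1]{\mathfrak{S}_{#1}}
\newcommand{\Hdiv}{\dot{H}^1_{\mathrm{div}}}
\newcommand{\FPV}{\mathcal{F}_{\mathrm{PV}}}
\newcommand{\fPV}{f_{\mathrm{PV}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
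\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[A short derivation of the Euler--Heisenberg free energy]{A short derivation of the magnetic Euler--Heisenberg free energy of Dirac's vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a slowly varying magnetic field, the Pauli--Villars regularised free energy of Dirac's vacuum is given to leading order by the Euler--Heisenberg formula with Dittrich's thermal correction. This is a theorem of Morellini.

We give a short and self-contained proof. One comparison inequality for the square of the resolvent of the Pauli operator yields both the extension of the free energy to fields of finite energy and its asymptotics. The proof needs weaker assumptions and improves the error from $O(\varepsilon)$ to $O(\varepsilon^2)$, uniformly in the temperature. It also gives convergence, without a rate, for every square-integrable field.
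\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A strong magnetic field polarises the Dirac vacuum, and the energy of this polarisation is a non-linear and non-local functional of the field. For a constant field, the energy per unit volume was computed by Heisenberg and Euler \cite{HE}, and later by Schwinger \cite{Sch} with the proper time method. Dittrich \cite{Dit} found the correction due to a positive temperature $1/\beta$. In applications these formulas are used for fields which are only approximately constant. One thus expects that, for a field $B(\varepsilon x)$ with potential $A_\varepsilon$, the regularised free energy satisfies
\begin{equation}\label{eq:intro}
\FPV(A_\varepsilon,\beta)\underset{\varepsilon\to0}{\sim}\varepsilon^{-3}\int_{\R^3}\fPV(\abs{B(x)},\beta)\diff x,
\end{equation}
where $\fPV$ is the free energy density in a constant field.

At zero temperature, Gravejat, Hainzl, Lewin and S\'er\'e \cite{GHLS} constructed the vacuum energy with the regularisation of Pauli and Villars \cite{PV}. Gravejat, Lewin and S\'er\'e \cite{GLS} then proved \eqref{eq:intro}. A scalar external field had been treated by Lampart and Lewin \cite{LL}. Morellini \cite{Mor} extended the construction and the limit \eqref{eq:intro} to positive temperature. The construction has since been carried over to electromagnetic fields by Borrelli and Morellini \cite{BM}; see also the review \cite{Mor2}.

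To our knowledge, the existing proofs of \eqref{eq:intro} follow a single scheme. The functional is defined by expanding the Dirac resolvent to sixth order, computing the second order term and finding gauge-invariant bounds for the others. It is then localised with Gaussians, extended to potentials of linear growth and written in the Poincar\'e gauge. The error is finally controlled by \cite[Proposition~17]{GLS}.

The aim of this paper is to replace that scheme by one lemma. The free energy is an average of traces of \emph{squared} resolvents $R^2$ of the Pauli operator, and the diagonal of $R^2$ is a Hilbert space norm, $\norm{R\delta_y}^2$. We compare this norm with its explicit value for an affine potential $L$. The difference is an explicit term linear in $A-L$, plus a remainder bounded by the square of a weighted $L^2$ norm of $A-L$. This bound uses no derivative of $A-L$ and no estimate on the kernel of $R$: it holds because the Pauli operator is a square. Taking for $L$ the Taylor polynomial of $A$ of order zero extends the functional to all fields of finite energy. Taking the Taylor polynomial of order one gives \eqref{eq:intro}.

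Several ingredients are borrowed. The reduction to the Pauli operator and the comparison with a constant field are in \cite{GLS}. The sum over Matsubara frequencies and its Poisson resummation are in \cite{Dit,Mor}. The closest argument to ours is that of Cornean, Fournais, Frank and Helffer \cite[Proposition~2.1]{CFFH}, in the tradition of the magnetic perturbation theory of Cornean and Nenciu \cite{CN,Nen}. For two-dimensional Schr\"odinger operators with $C^2$ fields, they expand the resolvent twice around a frozen field and gain one order by parity. We use both ideas, with Hilbert space bounds in place of their pointwise bounds on the perturbed resolvent. No result of the papers cited so far is used in our proofs.

In Section~\ref{sec:model} we recall the model and state the results. In Section~\ref{sec:def} we define the functional and prove the comparison lemma. Section~\ref{sec:slow} contains the proof of \eqref{eq:intro}. Appendix~\ref{sec:app}, on which nothing else depends, treats the smoothness and the weak-field expansion of the functional.

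\section{The model and main results}\label{sec:model}

We take $\hbar=c=e=1$ and write $p=-i\nabla$. Magnetic potentials belong to
\[
\Hdiv=\{A\in L^6(\R^3,\R^3)\mid \dv A=0,\ B=\curl A\in L^2(\R^3,\R^3)\},
\]
with norm $\norm{B}_2=\norm{\nabla A}_2$. The Fourier transform is unitary, and $\abs{q}\abs{\widehat A(q)}=\abs{\widehat B(q)}$. Potentials with $\widehat A\in C_c^\infty(\R^3\setminus\{0\})$ are dense, hence so are divergence-free Schwartz potentials.

Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices. On $L^2(\R^3,\C^2)$ we consider
\[
\cD_A=\sigma\cdot(p-A),\qquad \cP_A=\cD_A^2=-\Delta+W,\qquad W=-2A\cdot p+\abs{A}^2-\sigma\cdot B .
\]
H\"older's inequality gives $\norm{A\varphi}_2\le\norm{A}_6\norm{\varphi}_3$ and
\[
\norm{W\varphi}_2\le2\norm{A}_6\norm{\nabla\varphi}_3+\norm{A}_6^2\norm{\varphi}_6+\norm{B}_2\norm{\varphi}_\infty .
\]
By the Sobolev inequalities and the Kato--Rellich theorem, $\cD_A$ is self-adjoint on $H^1$ and the Pauli operator $\cP_A\geq0$ is self-adjoint on $H^2$. Moreover, $\cP_A\colon H^2\to L^2$ depends continuously on $A\in\Hdiv$ in operator norm. The Dirac operator of mass $m$ on $L^2(\R^3,\C^4)$ is
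\[
D^A_m=\begin{bmatrix}m&\cD_A\\ \cD_A&-m\end{bmatrix},\qquad\text{so that}\qquad (D_m^A)^2=(\cP_A+m^2)\oplus(\cP_A+m^2).
\]

Fix masses $0<m=m_0<m_1<m_2$ and coefficients $c_0=1,c_1,c_2$ satisfying the Pauli--Villars conditions
\begin{equation}\label{eq:PV}
\sum_{j=0}^2c_j=\sum_{j=0}^2c_jm_j^2=0 .
\end{equation}
The regularised free energy at inverse temperature $\beta>0$ is formally
\[
\frac1\beta\tr\sum_{j=0}^2c_j\Big(\log\Big(2\cosh\frac{\beta D^0_{m_j}}2\Big)-\log\Big(2\cosh\frac{\beta D^A_{m_j}}2\Big)\Big).
\]
Following \cite{Mor}, we multiply by $\beta$ and differentiate in $\beta$, which leads to the operator
\[
T_A(\beta)=\frac12\sum_{j=0}^2c_j\Big(D^0_{m_j}\tanh\frac{\beta D^0_{m_j}}2-D^A_{m_j}\tanh\frac{\beta D^A_{m_j}}2\Big).
\]
The first statement gives a meaning to the free energy.

\begin{thm}\label{thm:def}
Let $\beta>0$.
\begin{itemize}
\item[(i)] For $A\in L^1\cap\Hdiv$, the operator $\tr_{\C^4}T_A(\beta)$ is trace class, with trace norm at most $C_A\beta$. If in addition $B\in L^1$, the same is true of $T_A(\beta)$ itself. We may thus define
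\begin{equation}\label{eq:defF}
\FPV(A,\beta)=\frac1\beta\int_0^\beta\tr\big(\tr_{\C^4}T_A(\gamma)\big)\diff\gamma .
\end{equation}
\item[(ii)] The functional $\FPV(\cdot,\beta)$ has a unique continuous extension to $\Hdiv$. It satisfies $\abs{\FPV(A,\beta)}\le C\norm{B}_2^2$, where $C$ depends only on the masses.
\end{itemize}
\end{thm}

Taking the $\C^4$-trace first is the convention of \cite{GHLS,BM}. By (i) it makes no difference for Schwartz potentials, which are dense, so the continuous extension is the functional of \cite{Mor}. We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $A\in\Hdiv$, $B=\curl A$ and $A_\varepsilon(x)=\varepsilon^{-1}A(\varepsilon x)$. Set $\fPV=\fPV^0+\fPV^T$, where
\begin{align*}
\fPV^0(a)&=\frac1{8\pi^2}\int_0^\infty\sum_{j=0}^2c_je^{-sm_j^2}\big(sa\coth(sa)-1\big)\frac{\diff s}{s^3},\\
\fPV^T(a,\beta)&=\frac1{4\pi^2}\int_0^\infty\sum_{j=0}^2c_je^{-sm_j^2}\big(sa\coth(sa)-1\big)\sum_{n=1}^\infty(-1)^ne^{-\frac{\beta^2n^2}{4s}}\frac{\diff s}{s^3}.
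\end{align*}
\begin{itemize}
\item[(i)] If $B\in L^\infty$ and $\nabla B\in L^2$, then for all $\varepsilon,\beta>0$,
\begin{equation}\label{eq:main}
\Big|\varepsilon^3\FPV(A_\varepsilon,\beta)-\int_{\R^3}\fPV(\abs{B(x)},\beta)\diff x\Big|\le C\varepsilon^2\norm{\nabla B}_2^2,
\end{equation}
where $C$ depends only on the masses and on an upper bound for $\norm{B}_\infty$.
\item[(ii)] For every $A\in\Hdiv$ and $\beta>0$, the left-hand side of \eqref{eq:main} tends to zero as $\varepsilon\to0$.
\end{itemize}
\end{thm}

In \cite[Theorem~2.3]{Mor} the error is $O(\varepsilon)$, and the field is assumed to be continuous with $B\in L^1\cap L^\infty$ and $\nabla B\in L^1\cap L^6$. Both spaces are contained in $L^2$, so part (i) contains that theorem.

\section{Definition of the regularised free energy}\label{sec:def}

\subsection{Integrable potentials: proof of the first part of Theorem~\ref{thm:def}}\label{sec:integrable}

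Let $h(t)=\sum_jc_j(t-m_j^2)_+$. By \eqref{eq:PV}, $h$ is a non-negative tent function supported in $[m_0^2,m_2^2]$. It is the classical Peano kernel of a second difference:
\begin{equation}\label{eq:tent}
\sum_{j=0}^2c_j\varphi(m_j^2)=\int h(t)\varphi''(t)\diff t\qquad\text{for }\varphi\in C^2(0,\infty).
\end{equation}
With $\omega_k=(2k-1)\pi/\beta$, define a positive measure $\nu$ on $[m^2,\infty)$ by
\[
\int\varphi(\tau)\diff\nu(\tau)=\frac1\beta\sum_{k\in\Z}\int h(t)\,\varphi(t+\omega_k^2)\diff t .
\]
Comparing the sum with an integral, we find, for every $\beta$,
\begin{equation}\label{eq:moment}
\int\frac{\diff\nu(\tau)}\tau\le\frac{2\norm{h}_1}\pi\int_0^\infty\frac{\diff\omega}{m^2+\omega^2}=\frac{\norm{h}_1}m .
\end{equation}
For $\lambda\ge0$ put $E_j=(\lambda+m_j^2)^{1/2}$. The product $\cosh(\beta E/2)=\prod_{k\ge1}(1+E^2/\omega_k^2)$ and \eqref{eq:tent}, applied to $\varphi(t)=-\log(\lambda+t+\omega_k^2)$, give
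\begin{equation}\label{eq:logcosh}
-2\sum_{j=0}^2c_j\log\Big(2\cosh\frac{\beta E_j}2\Big)=\sum_{k\in\Z}\int\frac{h(t)\diff t}{(\lambda+t+\omega_k^2)^2}=\beta\int\frac{\diff\nu(\tau)}{(\lambda+\tau)^2}.
\end{equation}
Write $G=(\cP_A+\tau)^{-1}$, $G_0=(-\Delta+\tau)^{-1}$ and $S_n(\tau)=\tr_{\C^2}(G^n-G_0^n)$. Differentiating \eqref{eq:logcosh} in $\beta$ and using the functional calculus, we get
\begin{equation}\label{eq:T}
\tr_{\C^4}T_A(\beta)=\frac4\beta\sum_{k\in\Z}\omega_k^2\int h(t)\,S_3(t+\omega_k^2)\diff t .
\end{equation}

Let $A\in L^1\cap\Hdiv$, so that $A\in L^2\cap L^4$. We claim that
\begin{equation}\label{eq:S}
\norm{S_n(\tau)}_{\Sch1}\le C_A\tau^{1-n}\qquad\text{for }n=2,3\text{ and }\tau\ge m^2 .
\end{equation}
Differentiating $G=G_0-G_0WG_0+G_0WGWG_0$ in $\tau$ gives
\begin{equation}\label{eq:exp}
G^n-G_0^n=-\sum_{i+l=n+1}G_0^iWG_0^l+\sum_{i+j+l=n+2}G_0^iWG^jWG_0^l ,
\end{equation}
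where all indices are at least $1$. The formula $\norm{f(x)\varphi(p)}_{\Sch2}=(2\pi)^{-3/2}\norm{f}_2\norm{\varphi}_2$ for the Hilbert--Schmidt norm shows that
\[
\norm{fG_0}_{\Sch2}\le C\tau^{-1/4}\norm{f}_2,\qquad\norm{fpG_0^2}_{\Sch2}\le C\tau^{-3/4}\norm{f}_2 .
\]
Since $\cD_A$ has domain $H^1$, the operator $G^{1/2}p$ is bounded uniformly for $\tau\ge m^2$. As $A\cdot p=p\cdot A$, it follows that $Y=G^{1/2}WG_0$ satisfies $\norm{Y}_{\Sch2}\le C_A$. Each term of the second sum in \eqref{eq:exp} equals $G_0^{i-1}Y^*G^{j-1}YG_0^{l-1}$, and so has trace norm at most $C_A\tau^{1-n}$.

In the first sum we may assume $l\ge2$, by taking adjoints. For $f\in L^1$, writing $f$ as a product of two $L^2$ functions gives
\[
\norm{G_0fpG_0^2}_{\Sch1}+\norm{G_0fG_0^2}_{\Sch1}\le C\tau^{-1}\norm{f}_1 .
\]
This bounds the terms containing $A\cdot p$ or $\abs A^2$, and those containing $\sigma\cdot B$ are annihilated by $\tr_{\C^2}$. This proves \eqref{eq:S}. If $B\in L^1$, the last estimate also applies to $\sigma\cdot B$, and no partial trace is needed.

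By \eqref{eq:S}, the operator \eqref{eq:T} has trace norm at most $C_A\beta^{-1}\sum_k\omega_k^{-2}\le C_A\beta$. The same argument applies to $T_A(\beta)$ when $B\in L^1$. This proves (i).\qed

\smallskip
Since $S_2(\tau)=2\int_\tau^\infty S_3$ and $\partial_\beta\omega_k^2=-2\omega_k^2/\beta$, integrating \eqref{eq:T} term by term also gives
\begin{equation}\label{eq:FS}
\FPV(A,\beta)=\int\tr S_2(\tau)\diff\nu(\tau)\qquad\text{for }A\in L^1\cap\Hdiv.
\end{equation}

\subsection{Comparison with a constant field}\label{sec:comparison}

We let operators act on the columns of $2\times2$ matrix-valued functions. For these we use the scalar product $\ip{f_1}{f_2}=\int\tr_{\C^2}f_1^*f_2$, with norm $\norm{\cdot}$, and the same bracket for the duality between $H^1$ and $H^{-1}$. Let $\delta_y\in H^{-2}$ be the Dirac mass at $y$ times the identity matrix. For $A\in\Hdiv$, the resolvent $R_A=(\cP_A+1)^{-1}$ extends by duality to an isomorphism $H^{-2}\to L^2$, which depends continuously on $A$. Hence
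\[
\rho_A(y)=\norm{R_A\delta_y}^2-\norm{R_0\delta_y}^2
\]
is well defined and continuous in $A$ and in $y$. Note that $R_A\delta_y$ is the kernel $R_A(\cdot,y)$.

For a constant field $b\in\R^3$, the analogue of $\rho_A$ will turn out to be
\[
z(b)=\frac1{4\pi^{3/2}}\int_0^\infty e^{-s}\big(s\abs b\coth(s\abs b)-1\big)\frac{\diff s}{\sqrt s},\qquad 0\le z(b)\le C\abs b^2 .
\]
We use the weight
\[
g(x)=\abs x^{-2}e^{-\abs x/3},\qquad\text{for which}\quad\int_{\R^3}\abs x^ng(x)^2\diff x<\infty\quad\text{when }n\ge2 .
\]
We write $C_b$ for constants which depend only on an upper bound for $\abs b$.

\begin{lem}\label{lem:key}
There are odd real vector fields $x\mapsto J_b(x)$, of class $C^1$ in $b\in\R^3$ for $x\neq0$, which satisfy
\begin{equation}\label{eq:J}
J_0=0,\qquad\abs{\nabla_bJ_b}\le C_b\,g^2,\qquad J_b/g\in L^2,
\end{equation}
and have the following property. Let $A\in\Hdiv$, $y\in\R^3$, and let $L$ be an affine vector field with $\curl L=b$. If $a=A(y+\cdot)-L$ satisfies $ga\in L^2$, then
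\begin{equation}\label{eq:key}
\Big|\rho_A(y)-z(b)-\int_{\R^3}J_b\cdot a\Big|\le C_b\norm{ga}_2^2 .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the constant field.} Let $\cD^b=\sigma\cdot(p-b\times x/2)$ and let $K^b_s(x)$ be the kernel of $\exp(-s(\cD^b)^2)$ at $(x,0)$. Mehler's formula for the heat kernel in a constant magnetic field (see e.g.\ \cite{Sim}), multiplied by the spin factor $e^{s\sigma\cdot b}$, states that $K_s^b(x)=s^{-3/2}K_1^{sb}(x/\sqrt s)$ with
\[
K_1^b(x)=\frac{\abs b\coth\abs b+\sigma\cdot b}{(4\pi)^{3/2}}\exp\Big(-\frac{\abs x^2+\psi(b)\abs{b\times x}^2}4\Big),\qquad\psi(b)=\frac{\abs b\coth\abs b-1}{\abs b^2}.
\]
The function $\psi$ is smooth, non-negative and bounded, with bounded gradient. Hence $K_1^b$, $\cD^bK_1^b$ and their gradients in $b$ are bounded by $C(1+\abs b)^Ne^{-\abs x^2/5}$ for some $N$. By scaling, $K_s^b$, $\cD^bK_s^b$ and their gradients in $b$ are bounded by
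\begin{equation}\label{eq:gauss}
C_b(1+s)^{N+2}s^{-2}e^{-\abs x^2/(5s)} .
\end{equation}
Set
\[
v_b=\int_0^\infty e^{-s}K_s^b\diff s,\qquad w_b=\int_0^\infty se^{-s}K_s^b\diff s .
\]
Since $s/2+\abs x^2/(10s)\ge\abs x/3$ and $\int_0^\infty s^{-2}e^{-\abs x^2/(10s)}\diff s=10\abs x^{-2}$, we deduce that
\begin{equation}\label{eq:vw}
v_b,\ w_b,\ \cD^bv_b,\ \cD^bw_b\ \text{ and their gradients in $b$ are bounded by }C_b\,g .
\end{equation}
Moreover $w_b,\cD^bw_b\in L^2$, by \eqref{eq:gauss} and Minkowski's inequality. The semigroup law gives $\ip{K_s^b}{K_t^b}=\tr_{\C^2}K^b_{s+t}(0)$. Therefore $v_b\in L^2$, with $\norm{v_b}^2=\int_0^\infty se^{-s}\tr_{\C^2}K_s^b(0)\diff s$. As $v_0=R_0\delta_0$, we obtain
\begin{equation}\label{eq:z}
\norm{v_b}^2-\norm{R_0\delta_0}^2=z(b).
\end{equation}
Now define
\[
J_b=2\re\tr_{\C^2}\big((\cD^bw_b)^*\sigma\,v_b+w_b^*\,\sigma\,\cD^bv_b\big).
\]
This field is odd, because $v_b$ and $w_b$ are even and $\cD^b$ reverses parity. For $b=0$ the functions $v_0,w_0$ are real scalars, so the trace is purely imaginary and $J_0=0$. The rest of \eqref{eq:J} follows from \eqref{eq:vw} and from $w_b,\cD^bw_b\in L^2$.

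\smallskip
\emph{Step 2: the comparison.} By translation we may take $y=0$. Write $L=b\times x/2+\nabla\theta$, where $\theta$ is a real polynomial of degree at most two with $\theta(0)=0$. Put
\[
v=e^{i\theta}v_b,\qquad w=e^{i\theta}w_b,\qquad V=\sigma\cdot a=\cD_L-\cD_A,\qquad R=R_A .
\]
Since $\cD_Le^{i\theta}=e^{i\theta}\cD^b$, \eqref{eq:vw} shows that $Vv$, $Vw$, $V\cD_Lv$ and $V\cD_Lw$ have $L^2$ norms at most $C_b\norm{ga}_2$. So
\[
\xi=\cD_A(Vv)+V\cD_Lv\qquad\text{and}\qquad\eta=\cD_A(Vw)+V\cD_Lw
\]
belong to $H^{-1}$. As $R=(\cD_A^2+1)^{-1}$, both $R^{1/2}$ and $R^{1/2}\cD_A$ are contractions. Hence
\begin{equation}\label{eq:xi}
\norm{R^{1/2}\xi}+\norm{R^{1/2}\eta}\le C_b\norm{ga}_2 .
\end{equation}

The Schwartz functions $f_s=e^{i\theta}K_s^b$ solve $\partial_sf_s=-\cD_L^2f_s$ and tend to $\delta_0$ as $s\to0$. Since $\cD_L^2-\cD_A^2=\cD_AV+V\cD_L$, they satisfy
\[
(\partial_s+\cP_A)f_s=-\cD_A(Vf_s)-V\cD_Lf_s .
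\]
We pair this equation with a function in $C_c^\infty(\R^3)$ and integrate against $e^{-s}\diff s$ and against $se^{-s}\diff s$. On the right-hand side, Fubini's theorem applies by \eqref{eq:gauss} and $ga\in L^2$. We find $(\cP_A+1)v=\delta_0-\xi$ and $(\cP_A+1)w=v-\eta$ in $H^{-2}$, that is,
\[
R\delta_0=v+R\xi,\qquad Rv=w+R\eta .
\]
In particular $w\in H^1$. We expand $\norm{R\delta_0}^2$ with the first identity, and insert the second one in $\ip v{R\xi}=\ip{Rv}\xi$. By \eqref{eq:z}, this gives
\begin{equation}\label{eq:identity}
\rho_A(0)-z(b)=2\re\ip w\xi+2\re\ip{R\eta}\xi+\norm{R\xi}^2 .
\end{equation}
The last two terms are bounded by $C_b\norm{ga}_2^2$, by \eqref{eq:xi}. For the first one we use $\cD_Aw=\cD_Lw-Vw$ and get
\[
2\re\ip w\xi=2\re\big(\ip{\cD_Lw}{Vv}+\ip w{V\cD_Lv}\big)-2\re\ip{Vw}{Vv}.
\]
The phase $e^{i\theta}$ cancels, so the first term on the right is $\int J_b\cdot a$. The second one is again bounded by $C_b\norm{ga}_2^2$.
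\end{proof}

\subsection{Proof of the second part of Theorem~\ref{thm:def}}\label{sec:extension}

We apply Lemma~\ref{lem:key} with the constant potential $L=A(y)$. As $z(0)=0$ and $J_0=0$, for almost every $y$ we have
\begin{equation}\label{eq:dom}
\abs{\rho_A(y)}\le CN_A(y)^2,\qquad N_A(y)=\norm{g\,(A(y+\cdot)-A(y))}_2 .
\end{equation}
The inequality $\norm{A(\cdot+x)-A}_2\le\abs x\norm B_2$ gives $\norm{N_A}_2\le C\norm B_2$. Hence $\rho_A\in L^1$, and
\begin{equation}\label{eq:Z}
Z(A)=\int_{\R^3}\rho_A(y)\diff y\qquad\text{satisfies}\qquad\abs{Z(A)}\le C\norm B_2^2 .
\end{equation}
Let $A_n\to A$ in $\Hdiv$. Then $\rho_{A_n}\to\rho_A$ pointwise, and $N_{A_n}^2\to N_A^2$ in $L^1$ because $\abs{N_{A_n}-N_A}\le N_{A_n-A}$. The dominated convergence theorem, in its version with majorants converging in $L^1$, shows that $Z$ is continuous.

For $\tau>0$ let $A^\tau(x)=\tau^{-1/2}A(\tau^{-1/2}x)$. Its field $B^\tau(x)=\tau^{-1}B(\tau^{-1/2}x)$ satisfies
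\begin{equation}\label{eq:scaling}
\norm{B^\tau}_2^2=\tau^{-1/2}\norm B_2^2,\qquad\norm{\nabla B^\tau}_2^2=\tau^{-3/2}\norm{\nabla B}_2^2,\qquad\norm{B^\tau}_\infty=\tau^{-1}\norm B_\infty .
\end{equation}
Let $A\in L^1\cap\Hdiv$. By a dilation, the trace class operator $\tau^2S_2(\tau)$ is unitarily equivalent to $\tr_{\C^2}(R_{A^\tau}^2-R_0^2)$. The compression of the latter to a ball $\Omega$ has trace
\[
\norm{R_{A^\tau}\mathbf 1_\Omega}_{\Sch2}^2-\norm{R_0\mathbf 1_\Omega}_{\Sch2}^2=\int_\Omega\rho_{A^\tau}.
\]
Letting $\Omega$ increase to $\R^3$, we see that \eqref{eq:FS} reads
\begin{equation}\label{eq:FZ}
\FPV(A,\beta)=\int Z(A^\tau)\frac{\diff\nu(\tau)}{\tau^2}.
\end{equation}
By \eqref{eq:moment}, \eqref{eq:Z} and \eqref{eq:scaling}, the right-hand side is defined and continuous on all of $\Hdiv$, and is bounded by $C\norm B_2^2$. It is the only continuous extension, since $L^1\cap\Hdiv$ is dense.\qed

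\section{Slowly varying fields: proof of Theorem~\ref{thm:main}}\label{sec:slow}

\begin{proof}[Proof of (i)]
This time we apply Lemma~\ref{lem:key} with $L(x)=A(y)+(x\cdot\nabla)A(y)$, whose curl is $B(y)$. Thus
\[
a(y,x)=A(y+x)-A(y)-(x\cdot\nabla)A(y).
\]
The Fourier transform of $a$ in $y$ is $(e^{iq\cdot x}-1-iq\cdot x)\widehat A(q)$. Hence
\begin{equation}\label{eq:a}
\norm{a(\cdot,x)}_2\le\abs x^2\norm{\nabla B}_2\qquad\text{and}\qquad\iint g(x)^2\abs{a(y,x)}^2\diff x\diff y\le C\norm{\nabla B}_2^2 .
\end{equation}
This controls the integral over $y$ of the right-hand side of \eqref{eq:key}.

For the linear term, put $j(y,x)=J_{B(y)}(x)$. By \eqref{eq:J} and the chain rule,
\[
\norm{j(\cdot,x)}_2\le Cg(x)^2\norm B_2,\qquad\norm{\nabla_yj(\cdot,x)}_2\le Cg(x)^2\norm{\nabla B}_2,
\]
where from now on $C$ depends on an upper bound for $\norm B_\infty$. The first estimate and \eqref{eq:a} show that $j\cdot a\in L^1(\R^6)$. Since $j$ is odd in $x$, only the odd part of $a$ contributes to $\iint j\cdot a$. The Fourier transform in $y$ of this odd part is $i(\sin(q\cdot x)-q\cdot x)\widehat A(q)$, whose modulus is at most $\abs x^3\abs q^2\abs{\widehat B(q)}$. We use Plancherel's theorem and put one factor $\abs q$ on $j$:
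\[
\Big|\iint j\cdot a\diff y\diff x\Big|\le\int\abs x^3\norm{\nabla_yj(\cdot,x)}_2\norm{\nabla B}_2\diff x\le C\norm{\nabla B}_2^2 .
\]
Integrating \eqref{eq:key} over $y$ therefore gives
\begin{equation}\label{eq:ZEH}
\Big|Z(A)-\int_{\R^3}z(B(y))\diff y\Big|\le C\norm{\nabla B}_2^2 .
\end{equation}

We apply \eqref{eq:ZEH} to $A^\tau$. By \eqref{eq:scaling}, the constant is uniform for $\tau\ge m^2$. Inserting the result in \eqref{eq:FZ} and using \eqref{eq:moment}, we obtain
\begin{equation}\label{eq:FEH}
\Big|\FPV(A,\beta)-\int_{\R^3}\int\tau^{-1/2}z\big(B(y)/\tau\big)\diff\nu(\tau)\diff y\Big|\le C\norm{\nabla B}_2^2,
\end{equation}
with $C$ independent of $\beta$. It remains to compute the inner integral. A change of variable gives
\[
\tau^{-1/2}z(b/\tau)=\frac1{4\pi^{3/2}}\int_0^\infty e^{-s\tau}\big(s\abs b\coth(s\abs b)-1\big)\frac{\diff s}{\sqrt s}.
\]
By \eqref{eq:tent} and the Poisson summation formula,
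\[
\int e^{-s\tau}\diff\nu(\tau)=\frac1{\beta s^2}\sum_{j=0}^2c_je^{-sm_j^2}\sum_{k\in\Z}e^{-s\omega_k^2}=\frac1{2\sqrt\pi\,s^{5/2}}\sum_{j=0}^2c_je^{-sm_j^2}\sum_{n\in\Z}(-1)^ne^{-\frac{\beta^2n^2}{4s}} .
\]
Tonelli's theorem now yields
\begin{equation}\label{eq:f}
\int\tau^{-1/2}z(b/\tau)\diff\nu(\tau)=\fPV^0(\abs b)+\fPV^T(\abs b,\beta),
\end{equation}
where the first term comes from $n=0$. Finally we replace $A$ by $A_\varepsilon$ in \eqref{eq:FEH}. The field $B(\varepsilon\,\cdot)$ has the same supremum as $B$, and the squared $L^2$ norm of its gradient is $\varepsilon^{-1}\norm{\nabla B}_2^2$. Multiplying by $\varepsilon^3$ gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $d_\varepsilon(y,x)=\varepsilon^{-1}(A(y+\varepsilon x)-A(y))$ and $d_0(y,x)=(x\cdot\nabla)A(y)$. By Plancherel's theorem in $y$ and dominated convergence, $g(x)d_\varepsilon\to g(x)d_0$ in $L^2(\R^6)$. We have
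\[
\varepsilon^3Z(A_\varepsilon)=\int_{\R^3}\rho_{A_\varepsilon}(y/\varepsilon)\diff y .
\]
By \eqref{eq:dom}, the integrand is bounded by $C\norm{g\,d_\varepsilon(y,\cdot)}_2^2$, which converges in $L^1(\diff y)$. Any sequence $\varepsilon\to0$ has a subsequence along which $\norm{g\,(d_\varepsilon-d_0)(y,\cdot)}_2\to0$ for almost every $y$. For such $y$, Lemma~\ref{lem:key} with $L=\varepsilon^{-1}A(y)+d_0(y,\cdot)$, together with $J_{B(y)}/g\in L^2$, shows that $\rho_{A_\varepsilon}(y/\varepsilon)\to z(B(y))$. Hence $\varepsilon^3Z(A_\varepsilon)\to\int z(B)$.

We apply this to each $A^\tau$, noting that $(A_\varepsilon)^\tau=(A^\tau)_\varepsilon$. Since $\varepsilon^3\abs{Z((A^\tau)_\varepsilon)}\le C\tau^{-1/2}\norm B_2^2$, we can pass to the limit in \eqref{eq:FZ}, and \eqref{eq:f} concludes the proof.
\end{proof}

\begin{rmk}
At zero temperature, replace $\beta^{-1}\sum_k$ by $(2\pi)^{-1}\int_\R\diff\omega$ in the definition of $\nu$. Then \eqref{eq:tent} gives $-\sum_jc_jE_j=\int(\lambda+\tau)^{-2}\diff\nu(\tau)$, so \eqref{eq:FS} is the vacuum energy of \cite{GHLS}. The proofs above apply with $\fPV=\fPV^0$. Part (i) then contains \cite[Theorem~2]{GLS}, and part (ii) answers the question of \cite[Remark~3]{GLS} in the case of square-integrable fields.
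\end{rmk}

\appendix
\section{Smoothness and the weak-field expansion}\label{sec:app}

Further properties of $\FPV$ are stated in \cite[Theorem~2.2]{Mor}. We did not need them, but they can be derived from \eqref{eq:identity} and \eqref{eq:FZ}. Two points where our statements differ from that theorem are explained in Remarks~\ref{rmk:sign} and~\ref{rmk:gauge}.

\begin{thm}\label{thm:app}
The functional $\FPV(\cdot,\beta)$ is of class $C^\infty$ on $\Hdiv$. There is a universal constant $\kappa$ such that
\[
\Big|\FPV(A,\beta)-\frac1{8\pi}\int_{\R^3}\big(M^0(q)+M^T(q,\beta)\big)\abs{\widehat B(q)}^2\diff q\Big|\le\kappa\sum_{j=0}^2\frac{\abs{c_j}}{m_j}\,\norm B_2^4,
\]
where, with $\mu_j=(m_j^2+u(1-u)\abs q^2)^{1/2}$,
\begin{align*}
M^0(q)&=-\frac2\pi\int_0^1\sum_{j=0}^2c_j\log(\mu_j^2)\,u(1-u)\diff u,\\
M^T(q,\beta)&=-\frac8\pi\int_0^1\int_0^\infty\sum_{j=0}^2\frac{c_j}{1+e^{\beta\mu_j\cosh t}}\diff t\;u(1-u)\diff u .
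\end{align*}
Both $M^0$ and $M^0+M^T$ are positive and attain their maximum at $q=0$.
\end{thm}

\begin{proof}
\emph{Step 1: $Z$ is smooth.} Let $\bar A(y)$ be the mean of $A$ over the unit ball centred at $y$, so that $\norm{\bar A}_\infty\le C\norm B_2$. Put $A_y=A(y+\cdot)-\bar A(y)$ and
\[
W_y=-2p\cdot A_y+\abs{A_y}^2-\sigma\cdot B(y+\cdot),\qquad\xi_y=-W_yv_0,\qquad\eta_y=-W_yw_0 .
\]
For fixed $x$, the function $y\mapsto A_y(x)$ has norm at most $C(1+\abs x)\norm B_2$ in $L^2$ and in $L^6$, hence in $L^4$. The functions $v_0,w_0\in L^2$ decay exponentially. So $A\mapsto\xi$ and $A\mapsto\eta$ are continuous polynomial maps from $\Hdiv$ to $L^2(\diff y;H^{-1})$.

The operator $\cP_{A_y}=-\Delta+W_y$ is conjugate to $\cP_A$ by a translation and the phase $e^{i\bar A(y)\cdot x}$. We have $(\cP_{A_y}+1)v_0=\delta_0-\xi_y$ and $(\cP_{A_y}+1)w_0=v_0-\eta_y$. As $v_0,w_0$ are real scalars, the computation leading to \eqref{eq:identity} gives
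\[
Z(A)=\int_{\R^3}\Big(-2\ip{w_0}{\abs{A_y}^2v_0}+2\re\ip{R_{A_y}\eta_y}{\xi_y}+\norm{R_{A_y}\xi_y}^2\Big)\diff y .
\]
The first term is a bounded quadratic form in $A$. The family $(\cP_{A_y}+1)_y$ defines an operator from $L^2(\diff y;H^1)$ to $L^2(\diff y;H^{-1})$ which is a continuous polynomial in $A$. It is invertible, by the above conjugation and the boundedness of $\bar A$. Inversion is smooth, hence so is $Z$.

\smallskip
\emph{Step 2: the quadratic part.} The antiunitary map $\varphi\mapsto\sigma_2\overline\varphi$ conjugates $\cD_A$ to $\cD_{-A}$, so $Z$ is even (this is Furry's theorem). Let $Z_2$ be its quadratic part at $0$. Taylor's formula for small $A$, and \eqref{eq:Z} for the other $A$, give
\begin{equation}\label{eq:Z4}
\abs{Z(A)-Z_2(A)}\le C\norm B_2^4 .
\end{equation}
It suffices to compute $Z_2$ for Schwartz potentials. Since $m>0$ was arbitrary in Section~\ref{sec:integrable}, we may use \eqref{eq:exp} with $n=2$ and $\tau=1$. The first sum contributes $-\norm A_2^2/(8\pi)$ to $Z_2$. In the second one, to leading order, $G$ is replaced by $G_0$ and $W$ by $-2A\cdot p-\sigma\cdot B$. We use Feynman's formula
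\[
\frac1{X^3X'}+\frac1{X^2X'^2}+\frac1{XX'^3}=\int_0^1\frac{3\diff u}{((1-u)X+uX')^4}
\]
with $X=\abs p^2+1$ and $X'=\abs{p+q}^2+1$, and we shift $p$ by $uq$. Since $q\cdot\widehat A(q)=0$, we find, with $\mu=1+u(1-u)\abs q^2$,
\begin{align*}
Z_2(A)&=-\frac{\norm A_2^2}{8\pi}+\frac6{(2\pi)^3}\int_0^1\iint\frac{4\abs{p\cdot\widehat A(q)}^2+\abs{\widehat B(q)}^2}{(\abs p^2+\mu)^4}\diff p\diff q\diff u\\
&=\frac1{32\pi}\int_0^1\int\Big(4(\mu^{-3/2}-1)\abs{\widehat A}^2+3\mu^{-5/2}\abs{\widehat B}^2\Big)\diff q\diff u\\
&=\frac3{8\pi}\int_0^1\int u(1-u)\,\mu^{-5/2}\abs{\widehat B}^2\diff q\diff u .
\end{align*}
The last line uses $\int_0^1(\mu^{-3/2}-1)\diff u=-\frac34\abs q^2\int_0^1(1-2u)^2\mu^{-5/2}\diff u$, which is an integration by parts.

\smallskip
\emph{Step 3: integration over $\tau$.} For $\tau\ge m^2$ the linear maps $A\mapsto A^\tau$ are uniformly bounded. For fixed $A$, the set $\{A^\tau\mid\tau\ge m^2\}\cup\{0\}$ is compact, so each derivative of $Z$ is bounded on a neighbourhood of it. We may therefore differentiate \eqref{eq:FZ} under the integral sign, and $\FPV$ is smooth.

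Differentiating \eqref{eq:logcosh} in $\lambda$ gives
\begin{equation}\label{eq:cube}
\int\frac{\diff\nu(\tau)}{(\lambda+\tau)^3}=\frac14\sum_{j=0}^2\frac{c_j}{E_j}\tanh\frac{\beta E_j}2 .
\end{equation}
The remainder estimate follows from \eqref{eq:Z4}, \eqref{eq:scaling} and \eqref{eq:cube} at $\lambda=0$. By Step~2, the quadratic part of $\FPV$ is $(8\pi)^{-1}\int M\abs{\widehat B}^2$, where
\[
M(q)=3\int_0^1\int\big(\tau+u(1-u)\abs q^2\big)^{-5/2}\diff\nu(\tau)\,u(1-u)\diff u
\]
is positive and decreasing in $\abs q$. We insert $3X^{-5/2}=\frac{16}\pi\int_0^\infty(X+r^2)^{-3}\diff r$ and use \eqref{eq:cube}. This gives
\[
M(q)=\frac4\pi\int_0^1\int_0^\infty\sum_{j=0}^2\frac{c_j}{E_j}\Big(1-\frac2{1+e^{\beta E_j}}\Big)\diff r\;u(1-u)\diff u,\qquad E_j=(r^2+\mu_j^2)^{1/2}.
\]
Since $\int_0^\infty\sum_jc_jE_j^{-1}\diff r=-\sum_jc_j\log\mu_j$, the first part is $M^0$. The substitution $r=\mu_j\sinh t$ shows that the second part is $M^T$. Finally, $-\sum_jc_j\log\mu_j^2=\int h(t)(t+u(1-u)\abs q^2)^{-2}\diff t$ by \eqref{eq:tent}, so $M^0$ is also positive and decreasing in $\abs q$.
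\end{proof}

\begin{rmk}\label{rmk:sign}
Our $M^T$ is not the function displayed in \cite[Theorem~2.2]{Mor}. In the proof of \cite[Lemma~3.3]{Mor}, the sum $\sum_{n\ge1}nX(-e^{-X})^n=-Xe^{-X}(1+e^{-X})^{-2}$ is evaluated with the opposite sign. Once this sign is corrected, that computation gives the formula above. The function $\fPV^T$ is not affected.
\end{rmk}

\begin{rmk}\label{rmk:gauge}
In \cite[Theorem~2.2(i)]{Mor}, $T_A(\beta)$ is stated to be trace class for all $A\in L^1\cap H^1$. Theorem~\ref{thm:def}(i) claims less: it assumes the Coulomb gauge, and takes the $\C^4$-trace first unless $B\in L^1$. The following example shows that some restriction is necessary.

Let $\phi$ be real, smooth and supported in the unit ball, with $\norm\phi_2=1$ and $\widehat\phi\ge0$. For $n\ge1$ put $x_n=(3n,0,0)$ and $r_n=n^{-1/8}$, and consider the orthonormal families $\psi_n=\phi(\cdot-x_n)$ and $\phi_n=r_n^{-3/2}\phi((\cdot-x_n)/r_n)$. Let $\chi=\sum_n\phi_n/n$. Then $A=\nabla\chi\in L^1\cap H^1$, because $\sum r_n^{1/2}/n$ and $\sum r_n^{-4}/n^2$ converge. We have $T_A(\beta)e^{i\chi}=[\zeta,F]$, where $\zeta=e^{i\chi}-1$ and $F$ is a scalar Fourier multiplier. By the $\beta$-derivative of \eqref{eq:logcosh}, the symbol of $F$ is positive, bounded and vanishes at infinity. Since $\norm{\phi_n}_\infty/n\to0$, we get
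\[
n\ip{\phi_n}{\zeta F\psi_n}\to i(F\phi)(0)\ne0,\qquad n\abs{\ip{F\phi_n}{\zeta\psi_n}}\le\norm\phi_\infty\norm{F\phi_n}_2\to0 .
\]
Hence $\sum_n\abs{\ip{\phi_n}{[\zeta,F]\psi_n}}=\infty$, and $T_A(\beta)$ is not trace class. This has no bearing on the functional on $\Hdiv$, which is determined by its values on Schwartz potentials.
\end{rmk}

\end{document}
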